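# Meander graphs beyond seaweeds: the index of maximal-rank subalgebras of orthogonal Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panyushev and Yakimova computed the index of a seaweed in $\mathfrak{so}_{2n}$ from a meander graph and a case-dependent correction term. We attach a meander graph to every subalgebra of $\mathfrak{so}_{2n}$ or $\mathfrak{so}_{2n+1}$ that contains a Cartan subalgebra. A single count on this graph always bounds the index from above. The count is exact on a class containing all seaweeds and all solvable subalgebras of maximal rank. It is also exact whenever the components of the graph have few cycles. In particular, we determine the index of all Lie poset algebras of types B and D, with no restriction on height.

## 1. Setting and known results

We work over $\mathbb C$. For a Lie algebra $\mathfrak q$ and $f\in\mathfrak q^*$, the stabiliser $\mathfrak q_f$ is the radical of the Kirillov form $f([x,y])$. The index is $\operatorname{ind}\mathfrak q=\min_f\dim\mathfrak q_f$, and $f$ is *regular* if it attains this minimum.

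Let $P=\{\pm1,\dots,\pm n\}$ in type D, and adjoin $0$ in type B. Let $V$ have basis $(e_p)_{p\in P}$ with $(e_p,e_q)=\delta_{p,-q}$. Write $V_X$ for the span of the $e_p$ with $p\in X$. Identify $\mathfrak g=\mathfrak{so}(V)$ with $\Lambda^2V$ by
$$(a\wedge b)w=(b,w)a-(a,w)b.$$
The diagonal Cartan subalgebra $\mathfrak t$ acts on $e_p$ with weight $\varepsilon_p=-\varepsilon_{-p}$. The roots are $\varepsilon_p+\varepsilon_q$ for $p\ne\pm q$, with root vectors $e_p\wedge e_q$.

Fix the usual decomposition $\mathfrak g=\mathfrak u^+\oplus\mathfrak t\oplus\mathfrak u^-$, with simple roots $\Pi$. For $S\subset\Pi$, let $\mathfrak l_S=\mathfrak u_S^+\oplus\mathfrak t\oplus\mathfrak u_S^-$ be the standard Levi subalgebra. The *standard seaweeds* are the algebras $\mathfrak q(S,T)=\mathfrak u_S^+\oplus\mathfrak t\oplus\mathfrak u_T^-$.

**Seaweeds.** Meander formulas for the index are due to Dergachev–Kirillov [DK] in type A and to Panyushev–Yakimova [PY1, PY2] in types B, C and D. The type D formula [PY2, Theorem 4.1] reads
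$$\operatorname{ind}\mathfrak q=\#\{\text{cycles}\}+\tfrac12\#\{\text{segments not stable under the mirror symmetry}\}+\epsilon,$$
where $\epsilon\in\{0,\pm1\}$ is given by a five-case rule. See [B] for further formulas and [Y] for affine seaweeds.

We use the following formula, conjectured by Tauvel and Yu [TY] and proved by Joseph [J2, §8]. If $\mathcal K_S$ is Kostant's cascade of $\mathfrak l_S$, then
$$\operatorname{ind}\mathfrak q(S,T)=n+|\mathcal K_S|+|\mathcal K_T|-2\operatorname{rk}(\mathcal K_S\cup\mathcal K_T).\tag{1}$$
Here $\operatorname{rk}$ denotes the dimension of the span.

**Solvable subalgebras.** The subalgebras between $\mathfrak t$ and a Borel subalgebra are called *Lie poset algebras*. Coll, Mayers and Russoniello [CMR1] found the index of their nilpotent parts in type A. Coll recently found the index of the algebras themselves in types A and C [C1, C2]. In types B and D, the formulas I know of cover posets of height one [CMR2, MR]. Nilradicals of parabolic subalgebras are treated in [J1].

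## 2. The construction and the new results

### 2.1. A cascade for every closed set of positive roots

Let $\mathfrak n$ be a $\mathfrak t$-stable subalgebra of $\mathfrak u^+$ or of $\mathfrak u^-$, with root set $\Phi$. Let $\prec$ be the transitive closure of the relation $\varepsilon_p-\varepsilon_q\in\Phi$ on $P$. It is a strict partial order, reversed by $p\mapsto-p$. Put
$$D(p)=\{q:q\prec p\},\qquad d(p)=|D(p)|,\qquad N(p)=D(-p).$$
Both $D(p)$ and $N(p)$ are lower sets, and $d$ increases strictly along $\prec$. Also, $q\in N(p)$ if and only if $p\in N(q)$.

A root that is a sum of elements of the closed set $\Phi$ belongs to $\Phi$. Hence, for $q\neq p$,
$$q\in N(p)\iff\varepsilon_p+\varepsilon_q\in\Phi.$$
We may have $p\in N(p)$, but never $-p\in N(p)$.

Join distinct $p,q$ when $q\in N(p)$ and $d(p)=d(q)$. The connected components of this graph are called *clusters*. Call $p$ *tight* if
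$$\{q\in N(p):d(q)<d(p)\}=D(p).$$

List $P$ cluster by cluster, with $d$ weakly increasing. Start each cluster with a non-tight element if it has one. List the rest of the cluster so that each element is joined to an earlier one.

Let $A(p)$ be the list of elements of $N(p)$ that come before $p$. Every initial segment of $A(p)$ is a lower set. Define $Q(p)\subset A(p)$ as follows, where "the first $d$ elements" of a shorter list means the whole list.

* Suppose $d(p)$ is odd and the first $d(p)$ elements of $A(p)$ form the set $D(p)$. Let $k(p)$ be the last of them. Then $Q(p)$ consists of the first $d(p)$ elements of $A(p)\setminus\{k(p)\}$.
* Otherwise $Q(p)$ consists of the first $d(p)$ elements of $A(p)$.

Call $p$ *special* if $d(p)$ is odd and $A(p)=D(p)\neq N(p)$. Define the *deleted* and the *restored* roots by
$$\mathcal D=\{\varepsilon_p+\varepsilon_q:p\in P,\ q\in Q(p)\},\qquad
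\mathcal R=\{\varepsilon_{k(p)}-\varepsilon_p:p\text{ special}\},$$
and put
$$\mathcal K(\mathfrak n)=(\Phi\setminus\mathcal D)\cup\mathcal R.$$

Let $s$ be the number of special elements. Let $\tau$ be the number of $p$ such that $D(p)=N(p)$ and $d(p)$ is odd. Neither number depends on the list, because $s+\tau$ counts the clusters with odd $d$ all of whose elements are tight.

**Theorem 1.** Let $\mathcal S\subset\mathfrak n^*$ be the space of functionals vanishing on all root vectors outside $\mathcal K(\mathfrak n)$. For generic $f\in\mathcal S$,
$$\mathfrak n^*=\mathfrak n\cdot f\oplus\mathcal S.$$
Moreover,
$$\operatorname{ind}\mathfrak n=|\mathcal K(\mathfrak n)|=\dim\mathfrak n-\sum_{p\in P}\min\{d(p),d(-p)\}+\tau+2s.\tag{2}$$

The sum of minima is the analogue of the type A term in [CMR1]. The terms $\tau$ and $2s$ are specific to the orthogonal case.

### 2.2. The meander graph

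Let $\mathfrak q\subset\mathfrak g$ be any subalgebra containing $\mathfrak t$. Put
$$\mathfrak n^\pm=\mathfrak q\cap\mathfrak u^\pm,\qquad \mathcal K=\mathcal K(\mathfrak n^+)\sqcup\mathcal K(\mathfrak n^-).$$

The *meander graph* $\Gamma(\mathfrak q)$ is a multigraph on $P$. Each root $\varepsilon_p-\varepsilon_q\in\mathcal K$ contributes the two arcs $\{p,q\}$ and $\{-p,-q\}$. The graph has the symmetry $\sigma:p\mapsto-p$.

For a connected component $C$, let $b(C)=\#\text{arcs}-\#\text{vertices}+1$ be its number of independent cycles. Define
$$\boxed{\ \mu(\mathfrak q)=\sum_{\sigma C\neq C}\frac{b(C)+1}{2}\;+\sum_{\sigma C=C}\Big\lfloor\frac{b(C)}2\Big\rfloor\ }$$

The Levi subalgebra $\mathfrak l_S$ is a sum of blocks $\mathfrak{gl}_m$ and at most one block $\mathfrak{so}_m$. We regard $\mathfrak{so}_4$ as one block. A *core in $S$* is a non-empty set $J\subset S$ with two properties:

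* $J$ is the set of simple roots of the central sub-block $\mathfrak{gl}_{m-2j}$ or $\mathfrak{so}_{m-2j}$ of a block, for some $j\geq0$;
* $J$ is orthogonal to $T$.

Cores in $T$ are defined symmetrically.

A *cored seaweed* is obtained from $\mathfrak q(S,T)$ as follows. Choose at most one core in each block. For each chosen core $J$, replace $\mathfrak u_J^+$ (or $\mathfrak u_J^-$, if $J\subset T$) by an arbitrary $\mathfrak t$-stable subalgebra of it.

Choosing no cores gives every standard seaweed. Choosing $S=J=\Pi$ and $T=\varnothing$ gives every Lie poset algebra. There are $4^n$ standard seaweeds and at least $2^{n(n-1)/2}$ Lie poset algebras.

**Theorem 2.** Let $\mathfrak t\subset\mathfrak q\subset\mathfrak{so}(V)$.

**(a)** The number $\mu(\mathfrak q)$ does not depend on the lists chosen, and $\mu(\mathfrak q)-\operatorname{ind}\mathfrak q$ is a non-negative even integer.

**(b)** If $\mathfrak q$ is a cored seaweed, then $\operatorname{ind}\mathfrak q=\mu(\mathfrak q)$.

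**(c)** For arbitrary $\mathfrak q$, the equality $\operatorname{ind}\mathfrak q=\mu(\mathfrak q)$ holds if $b(C)\le3$ for all $\sigma$-stable components and $b(C)\le1$ for all other components.

Part (b) extends [PY2, Theorem 4.1] and needs no correction $\epsilon$. Up to conjugacy, it covers every solvable subalgebra containing a Cartan subalgebra. It shows that a cored seaweed has index zero exactly when every component is $\sigma$-stable and has at most one cycle.

For ordinary seaweeds, we deduce (b) from (1). Apart from the special cases credited in §1, both theorems are new to my knowledge. The inequality in (a) can be strict, as §6 shows.

## 3. Proof of Theorem 1

### Step 1. Counting

We first show that
$$|A(p)|<d(p)\ \Longrightarrow\ A(p)=N(p).\tag{3}$$
Suppose $A(p)\ne N(p)$, and let $q$ be the first element of $N(p)\setminus A(p)$. Then $d(q)\geq d(p)$ and $D(q)\subset A(p)$. Hence $|A(p)|\ge d(p)$, which proves (3).

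It follows that $|Q(p)|=\min\{d(p),d(-p)\}$, except when $A(p)=D(p)$ has odd size. In that case $|Q(p)|$ is one less. A root $\varepsilon_p+\varepsilon_q$ can be deleted only at the later of $p$ and $q$. Therefore
$$|\mathcal D|=\sum_p\min\{d(p),d(-p)\}-\tau-s.\tag{4}$$

If $p$ is special, then $d(-p)>d(p)=|N(-p)|$. By (3), $Q(-p)=N(-p)=D(p)$. So $\varepsilon_{k(p)}-\varepsilon_p$ is deleted at $-p$. Thus $\mathcal R\subset\mathcal D$ and $|\mathcal R|=s$. This proves the second equality in (2).

### Step 2. Good functionals

For $f\in\mathfrak n^*$ and $q\in N(p)$, put $G_{pq}=f(e_p\wedge e_q)$. These entries are independent apart from skew-symmetry.

A *rectangle* is a pair $(X,Y)$ of lower sets with $Y\subset N(x)$ for all $x\in X$. For example, $(D(p),N(p))$ is a rectangle. Call $f$ *good* if, for every rectangle,
$$\operatorname{rk}G[X,Y]=\begin{cases}|X|-1&\text{if }X=Y\text{ has odd size},\\ \min\{|X|,|Y|\}&\text{otherwise.}\end{cases}$$

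These ranks are the largest possible, so each condition is open. Each can also be satisfied. This is clear when $X=Y$. Otherwise, pass to a square submatrix of maximal size with $X\neq Y$.

* If $|X\cap Y|$ is even, put entries $\pm1$ along a perfect matching of $X\cap Y$ and along a bijection $X\setminus Y\to Y\setminus X$.
* If $|X\cap Y|$ is odd, choose $x\in X\setminus Y$, $z\in X\cap Y$ and $y\in Y\setminus X$. Put $G_{xz}=G_{zy}=1$, and treat the remaining indices as before.

Hence the good functionals form a dense open subset of $\mathfrak n^*$.

For good $f$ we have
$$\operatorname{rk}G[D(p),Q(p)]=|Q(p)|.\tag{5}$$
This is immediate when $Q(p)$ is an initial segment of $A(p)$. In the remaining case, put $K=D(p)$ and $k=k(p)$. Then $Q(p)=(K\setminus k)\cup q$, where $K\setminus k$, $K$ and $K\cup q$ are initial segments of $A(p)$. With row set $K$, these three column sets have ranks $|K|-1$, $|K|-1$ and $|K|$. So column $k$ lies in the span of the columns in $K\setminus k$, and (5) follows.

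### Step 3. Elimination by a larger group

Let
$$\mathcal N=\{u\in\operatorname{End}V:ue_p\in V_{D(p)}\text{ for all }p\}.$$
This is a nilpotent associative algebra containing $\mathfrak n$. The group $1+\mathcal N$ preserves $V_X$ for every lower set $X$. It also preserves $\mathfrak n\subset\Lambda^2V$, since $q\in N(p)$, $p'\preceq p$ and $q'\preceq q$ imply $q'\in N(p')$. So the group acts on $\mathfrak n^*$ and preserves goodness.

Let $f$ be good. The substitution $e_p\mapsto e_p+w$, with $w\in V_{D(p)}$, changes only the entries of $G$ that involve $p$. It adds $f(w\wedge e_q)$ to $G_{pq}$. By (5), we can use it to prescribe the entries $G_{pq}$, $q\in Q(p)$, arbitrarily.

Make these substitutions in list order. Later ones do not affect the entries already prescribed. Doing this in the group and in its Lie algebra gives two conclusions:

**(i)** $\mathcal S$ contains a good functional.

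**(ii)** For every good $f$, the coordinate projection $\mathcal N\cdot f\to\mathbb C^{\mathcal D}$ is surjective.

### Step 4. An upper bound for the stabiliser

Fix a good $f$. Define an alternating form on $\mathcal N$ by
$$\omega(u,u')=\sum_{p\in P}f(ue_p\wedge u'e_{-p}).$$
It pairs column $p$ with column $-p$ through the matrix $G[D(p),N(p)]$. By goodness and (4),
$$\operatorname{rk}\omega=\sum_p\min\{d(p),d(-p)\}-\tau=|\mathcal D|+s.$$

The derivation action of $u$ on $x\in\Lambda^2V$ is $u\cdot x=-\sum_pue_p\wedge xe_{-p}$, as one checks on $x=a\wedge b$. Hence
$$f(u\cdot x)=-\omega(u,x)\qquad(u\in\mathcal N,\ x\in\mathfrak n).$$
For $u\in\mathfrak n$ we have $u\cdot x=[u,x]$. Therefore $\mathfrak n_f=\mathfrak n\cap\mathfrak n^\perp$, where $\perp$ refers to $\omega$.

Put $R=\mathfrak n\cap\operatorname{rad}\omega$. This is the annihilator of $\mathcal N\cdot f$ in $\mathfrak n$. By (ii), the coordinate projection $R\to\mathbb C^{\Phi\setminus\mathcal D}$ is injective. The space $\mathfrak n_f/R$ embeds in $\mathfrak n^\perp/\operatorname{rad}\omega$, so
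$$\dim(\mathfrak n_f/R)\le\operatorname{rk}\omega-\dim(\mathfrak n/R)\le(|\mathcal D|+s)-|\mathcal D|=s.\tag{6}$$

Every $x\in R$ has coefficient zero at each restored root. Indeed, for special $p$ the matrix $G[D(p),N(p)]$ has full row rank, which forces $xe_p=0$.

### Step 5. A Pfaffian invariant for each special element

Let $p$ be special, let $C$ be its cluster, and put $K=D(p)$. Since $A(p)=K$, the element $p$ is tight and is first in $C$. By the choice of list, every element of $C$ is tight.

If $c,c'\in C$ are joined, then $D(c')\subset N(c)$, and tightness gives $D(c')=D(c)$. Thus, for all $c\in C$,
$$D(c)=K=\{q\in N(c):d(q)<|K|\}.\tag{7}$$

Put
$$X=\Big(C\cup\bigcup_{c\in C}N(c)\Big)\setminus K,\qquad Y=X\cup(-X).$$

*Every $x\in X$ satisfies $x\succeq c'$ for some $c'\in C$.* To see this, let $x\in N(c)\setminus K$. Choose $c'\preceq x$ minimal in $N(c)\setminus K$. Then $D(c')\subset K$, while (7) gives $d(c')\geq|K|$. So $d(c')=d(c)$, and $c'\in C$.

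For $x\in X$, this gives $K\subset D(x)$ and $N(x)\subset N(c')\subset K\cup X$.

We also have $D(x)\subset K\cup X$ and $K\subset N(x)$. For $x\in C$ this follows from (7). For $x\in N(c)$ it follows because $N(c)$ and $N(x)$ are lower sets and $c\in N(x)$.

Altogether,
$$K\subset D(y)\subset K\cup Y\qquad(y\in Y).\tag{8}$$
In particular, $K\cap Y=\varnothing$. For $k\in K$ we have $p\in N(k)$, and so $K\subset N(k)$. Thus
$$K\subset N(y)\qquad(y\in K\cup Y).\tag{9}$$

By (8), the group $\exp\mathfrak n$ preserves $V_K$ and $V_{K\cup Y}$. By (9), $-K$ is disjoint from $K\cup Y$. So $V_K$ is the radical of the symmetric form on $V_{K\cup Y}$. Consequently, $\exp\mathfrak n$ acts orthogonally on $V_{K\cup Y}/V_K$. It acts with determinant one on $V_K$.

For $y\in Y$, let $v_y$ be the Pfaffian of the principal submatrix of $G$ on $K\cup y$, with $y$ placed last. It is defined by (9) and because $|K|$ is odd. The rule $e_y\mapsto v_y$ defines a linear form on $V_{K\cup Y}/V_K$ that depends equivariantly on $f$. Its squared length
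$$F_p=\sum_{y\in Y}v_yv_{-y}$$
is therefore an $\exp\mathfrak n$-invariant polynomial on $\mathfrak n^*$. Hence $d_fF_p\in\mathfrak n_f$.

### Step 6. Independence of these invariants

We claim that the matrix
$$\big(\partial F_p/\partial G_{k(p'),-p'}\big)_{p,p'\text{ special}}\tag{10}$$
is invertible at every good $f$.

Keep the notation of Step 5, and suppose that $F_p$ involves $G_{k(p'),-p'}$. Then $-p'\in K\cup Y$, so (9) gives $K\subset N(-p')=D(p')$. We show that $D(p')=K$ forces $p'=p$. There are three cases.

* If $-p'\in K$, then $p\in N(-p')=K$, which is impossible.
* If $-p'\in X$, then $N(-p')=K$ contains no element of $C$. Hence $-p'\in C$ and $C=\{-p'\}$. So $N(p)=K$, contradicting that $p$ is special.
* If $p'\in X$, then $p'\succeq c$ for some $c\in C$. Since $d(p')=d(c)$, we get $p'\in C$. Both $p$ and $p'$ are first in $C$, so $p'=p$.

Thus (10) is triangular when the special elements are ordered by $d$. Its diagonal entries are
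$$\pm2\,v_p\operatorname{Pf}G[K\setminus k(p),K\setminus k(p)].$$
The last factor is nonzero by goodness. Goodness also gives $\operatorname{rk}G[K,K\cup p]=|K|$. The skew matrix on $K\cup p$ has even rank, so it is invertible, and $v_p\neq0$. This proves the claim.

Elements of $R$ have zero coefficients on $\mathcal R$. So the $s$ vectors $d_fF_p$ are independent modulo $R$, and equality holds throughout (6). Hence $R\to\mathbb C^{\Phi\setminus\mathcal D}$ is bijective, and $\mathfrak n_f=R\oplus\langle d_fF_p\rangle$. Together with the invertibility of (10), this shows that the coordinate projection
$$\mathfrak n_f\longrightarrow\mathbb C^{\mathcal K(\mathfrak n)}\quad\text{is bijective for every good }f.\tag{11}$$

This proves (2). Since $\mathfrak n\cdot f$ is the annihilator of $\mathfrak n_f$, it also gives $\mathfrak n^*=\mathfrak n\cdot f\oplus\mathcal S$. By (i), generic elements of $\mathcal S$ are good. ∎

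## 4. Proof of Theorem 2(a) and (c)

### Part (a)

Let $\mathfrak r=\mathfrak t\ltimes\mathfrak m$, where $\mathfrak m=\mathfrak n^+\oplus\mathfrak n^-$ is the direct sum of Lie algebras.

The algebra $\mathfrak r$ is a contraction of $\mathfrak q$. Indeed, let $\varphi_z$ fix $\mathfrak t$ and multiply the root space of $\alpha$ by $z^{|\operatorname{ht}\alpha|}$. As $z\to0$, the bracket $\varphi_z^{-1}[\varphi_zx,\varphi_zy]$ tends to that of $\mathfrak r$. Kirillov forms have even rank, and rank is lower semicontinuous. Hence $\operatorname{ind}\mathfrak r-\operatorname{ind}\mathfrak q$ is non-negative and even. It remains to prove that $\operatorname{ind}\mathfrak r=\mu(\mathfrak q)$.

Let $\mathcal S^\pm$ be the spaces of Theorem 1 for $\mathfrak n^\pm$. Take $f\in\mathfrak r^*$ with $f|_{\mathfrak m}$ generic in $\mathcal S^+\oplus\mathcal S^-$. Its coordinates $f_\alpha$, $\alpha\in\mathcal K$, are then nonzero. By Theorem 1, the conjugates of such functionals are dense in $\mathfrak r^*$.

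An element $h+x\in\mathfrak t\oplus\mathfrak m$ stabilises $f$ exactly when
$$(h\cdot f+x\cdot f)|_{\mathfrak m}=0\qquad\text{and}\qquad\sum_{\alpha\in\mathcal K}x_\alpha f_\alpha\,\alpha=0.$$
The two terms of the first equation lie in complementary subspaces, so both vanish. Therefore
$$\mathfrak r_f=\{h\in\mathfrak t:\alpha(h)=0\ \ \forall\alpha\in\mathcal K\}\oplus\Big\{x\in\mathfrak m_f:\sum_{\alpha\in\mathcal K} x_\alpha f_\alpha\,\alpha=0\Big\}.\tag{12}$$
By (11),
$$\operatorname{ind}\mathfrak r=n+|\mathcal K|-2\operatorname{rk}\mathcal K.\tag{13}$$

For a component $C$ of $\Gamma(\mathfrak q)$, put $O=C\cup\sigma C$. Let $n_O$ be the number of positive vertices in $O$, and let $\mathcal K_O$ be the set of roots giving its arcs. Then (13) is the sum over all $O$ of
$$\mu_O=n_O+|\mathcal K_O|-2\operatorname{rk}\mathcal K_O.$$
An element $h\in\mathfrak t$ is annihilated by $\mathcal K$ exactly when $p\mapsto\varepsilon_p(h)$ is constant on components. This gives two cases.

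* If $\sigma C\neq C$, then $\operatorname{rk}\mathcal K_O=n_O-1$. The component $C$ has $n_O$ vertices and $|\mathcal K_O|$ arcs, so $\mu_O=b(C)+1$.
* If $\sigma C=C$, then $\operatorname{rk}\mathcal K_O=n_O$. The component has $2n_O$ or $2n_O+1$ vertices and $2|\mathcal K_O|$ arcs, so $\mu_O=\lfloor b(C)/2\rfloor$.

Hence $\operatorname{ind}\mathfrak r=\mu(\mathfrak q)$. ∎

### Part (c)

We use a standard transversality argument. See [P] for related reductions by gradings.

**Lemma 3.** Let $\mathfrak k=\mathfrak k_0\oplus\mathfrak k_1$, where $\mathfrak k_0$ is a subalgebra and $[\mathfrak k_0,\mathfrak k_1]\subset\mathfrak k_1$. Suppose some $f$ vanishing on $\mathfrak k_1$ has non-degenerate Kirillov form on $\mathfrak k_1$. Then $\operatorname{ind}\mathfrak k=\operatorname{ind}\mathfrak k_0$.

*Proof.* Identify $\mathfrak k_0^*$ with the annihilator of $\mathfrak k_1$. The hypothesis gives $\mathfrak k_1\cdot f+\mathfrak k_0^*=\mathfrak k^*$. So the conjugates of $\mathfrak k_0^*$ contain an open set, and generic elements of $\mathfrak k_0^*$ are regular in $\mathfrak k^*$. For such an element, $\mathfrak k_0$ and $\mathfrak k_1$ are orthogonal, and $\mathfrak k_1$ is non-degenerate. ∎

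For $O$ as above, let $\mathfrak q_O$ be spanned by $\mathfrak t\cap\mathfrak{so}(V_O)$ and the root spaces of $\mathfrak q$ for those $\varepsilon_p-\varepsilon_q$ with $p,q$ in one component of $O$.

**Proposition 4.** For every $\mathfrak q\supset\mathfrak t$, we have $\operatorname{ind}\mathfrak q=\sum_O\operatorname{ind}\mathfrak q_O$. Each difference $\mu_O-\operatorname{ind}\mathfrak q_O$ is non-negative and even.

*Proof.* Let $Z$ be the group of diagonal matrices in $SO(V)$ on which all roots in $\mathcal K$ are trivial. Its elements are those whose entries are constant on the components of $\Gamma(\mathfrak q)$.

The value on a non-stable component is an arbitrary nonzero number, with the inverse value on its mirror image. The value on a stable component is an arbitrary sign, except that it is $1$ on the component of $0$. So $Z$ separates components, and $\mathfrak q^Z=\bigoplus_O\mathfrak q_O$ as Lie algebras. Let $\mathfrak q_1$ be the sum of the remaining root spaces of $\mathfrak q$.

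The functional $f$ in (12) is $Z$-fixed, and the bijection (11) is $Z$-equivariant. Hence $\mathfrak r_f\subset\mathfrak r^Z$. So the Kirillov form of $f$ for the bracket of $\mathfrak r$ is non-degenerate on $\mathfrak q_1$. For small $z\ne0$, the same holds for $f\circ\varphi_z^{-1}$ and the bracket of $\mathfrak q$. Lemma 3 gives the first assertion.

By (11) and (12), the corank of $f$ on the contraction of $\mathfrak q_O$ is $\mu_O$. This gives the second assertion. ∎

Now assume the hypotheses of (c). If $O$ is a stable component, then $\mu_O\le1$, and parity gives $\operatorname{ind}\mathfrak q_O=\mu_O$.

Otherwise $\mu_O\le2$. The algebra $\mathfrak q_O\subset\mathfrak{gl}(V_C)$ contains the scalars, so its index is positive. Parity again gives equality. ∎

## 5. Proof of Theorem 2(b)

### Seaweeds

We check that $\mathcal K(\mathfrak u_S^\pm)=\pm\mathcal K_S$. The construction treats the blocks separately and is symmetric in the two signs.

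Consider a $\mathfrak{gl}_m$-block $i_1\prec\dots\prec i_m$. Here $d(i_a)=a-1$ and $d(-i_b)=m-b$, and $D(p)\cap N(p)=\varnothing$ throughout. The root $\varepsilon_{i_a}-\varepsilon_{i_b}$ survives exactly when $a-1=m-b$. These roots give the usual nested meander arcs.

In an orthogonal block, label the positive indices $1,\dots,r$. For each of them, $A(p)=D(p)=\{1,\dots,p-1\}$. For even $p$, the root $\varepsilon_{p-1}+\varepsilon_p$ therefore survives. The root $\varepsilon_{p-1}-\varepsilon_p$ is restored, or survives at $-p$ when $p=r$ in type D. In type B, the root $\varepsilon_r$ also survives at $0$ when $r$ is odd. No other roots remain.

In both cases we obtain Kostant's cascade. Comparing (1) with (13) proves (b) for seaweeds.

### Changing a core

We show that $\operatorname{ind}\mathfrak r-\operatorname{ind}\mathfrak q$ does not depend on the subalgebra placed in a core. Changing the cores one at a time then proves (b). By symmetry, we may take $J\subset S$.

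Let $\mathfrak g_J=[\mathfrak l_J,\mathfrak l_J]$. Since $J\perp T$, every root vector of $\mathfrak q$ outside the positive part of the block commutes with $\mathfrak g_J$. Hence
$$\mathfrak q=\mathfrak a\oplus\mathfrak h\oplus M.$$
Here $\mathfrak a$ is the centraliser of $\mathfrak g_J$ in $\mathfrak q$, and $\mathfrak h=\mathfrak q\cap\mathfrak g_J$. The space $M$ is spanned by the positive root vectors of the block that have one central and one outer index.

Changing the signs of the central basis vectors $e_{\pm w}$ gives a $\mathbb Z/2$-grading with odd part $M$. We have $[M,M]\subset\mathfrak a$ and $[\mathfrak a,\mathfrak h]=0$. So replacing $\mathfrak h$ by a subalgebra again yields a Lie algebra, with the same $\mathfrak a$ and $M$.

The algebra $\mathfrak r$ has the same decomposition, with $\mathfrak a$ replaced by its contraction. Let $\mathfrak k$ be either $\mathfrak q$ or $\mathfrak r$, and write $\mathfrak a$ for its first summand.

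**Case 1: the block is $\mathfrak{gl}_m$.** Take a functional equal to $1$ on the root vectors of $\varepsilon_{i_a}-\varepsilon_{i_{m+1-a}}$ for $a\le j$, and zero on the other root vectors. Its Kirillov form is non-degenerate on $M$. Lemma 3 gives
$$\operatorname{ind}\mathfrak k=\operatorname{ind}\mathfrak a+\operatorname{ind}\mathfrak h.\tag{14}$$

For an orthogonal block, write $\mathfrak g_J=\mathfrak{so}(W)$ and $M=U\otimes W$, where $U$ is isotropic of dimension $j$. The algebra $\mathfrak a$ acts on $M$ through $U$, and
$$[u\otimes w,u'\otimes w']=-(w,w')\,u\wedge u'.$$
The subspace $\Lambda^2U\subset\mathfrak a$ acts trivially on $U$.

**Case 2: the block is orthogonal and $j$ is even.** Take a functional whose restriction to $\Lambda^2U$ is a symplectic form. Lemma 3 again gives (14).

**Case 3: the block is orthogonal and $j$ is odd.** For $v\in W$ with $(v,v)=1$, put $\mathfrak a'=\mathfrak a\oplus(U\otimes v)$. This is a subalgebra whose isomorphism class is independent of $v$ and $\mathfrak h$. We claim that
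$$\operatorname{ind}\mathfrak k=\operatorname{ind}\mathfrak a'+\operatorname{ind}(\mathfrak h\ltimes W)-1.\tag{15}$$

For generic $f$, the skew form $f|_{\Lambda^2U}$ has a one-dimensional kernel $\mathbb Cz$. The functional $w\mapsto f(z\otimes w)$ is a nonzero multiple of $(v,\cdot)$, for some $v$ with $(v,v)=1$.

Conjugation by $\exp M$ preserves the skew form. It adds to $f|_M$ an arbitrary functional vanishing on $z\otimes W$. So we may assume that
$$f(u\otimes w)=\zeta(u)(v,w),\qquad\zeta\in U^*,\quad\zeta(z)\neq0.$$

We have $(v,xv)=0$ for $x\in\mathfrak h$. It follows that the decomposition
$$\mathfrak k=\mathfrak a'\ \oplus\ (\ker\zeta\otimes v^\perp)\ \oplus\ \big(\mathfrak h\oplus(z\otimes v^\perp)\big)$$
is orthogonal for the Kirillov form. The middle summand is non-degenerate.

On the last summand, the form is the restriction to $\mathfrak h\oplus v^\perp$ of the Kirillov form of $\mathfrak h\ltimes W$ at $(f|_{\mathfrak h},\zeta(z)v)$. The omitted vector $v$ lies in the radical of that form, so restriction lowers the corank by one.

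The data $(f|_{\mathfrak a},\zeta)$ and $(f|_{\mathfrak h},v)$ vary independently, and rescaling $W$ is an automorphism of $\mathfrak h\ltimes W$. Minimising the two coranks proves (15).

In (14) and (15), the term that depends on $\mathfrak h$ is the same for $\mathfrak q$ and $\mathfrak r$. It cancels in $\operatorname{ind}\mathfrak r-\operatorname{ind}\mathfrak q$. ∎

## 6. Examples and limits

**A seaweed with crossing.** Consider $\mathfrak q_{\sf ec}(5)\subset\mathfrak{so}_{10}$ from [PY2]. Our graph has one stable $4$-cycle, two non-stable $2$-cycles and two isolated vertices. Hence the index is $0+2+1=3$.

**A solvable family.** Let $H$ be a simple graph on $\{2,\dots,n\}$ with $e$ edges, $c$ components and no isolated vertices. In $\mathfrak{so}_{2n}$, take
$$\Phi=\{\varepsilon_1\pm\varepsilon_i:2\le i\le n\}\cup\{\varepsilon_i+\varepsilon_j:ij\in H\}.$$
Each component of $H$ is a cluster containing one special element. So $\operatorname{ind}\mathfrak n=e+2c$. The set $\mathcal K$ spans $\mathfrak t^*$, so
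$$\operatorname{ind}(\mathfrak t\ltimes\mathfrak n)=e+2c-n.$$
This is zero exactly when $H$ is a tree.

The last two examples use Raïs's formula [R]. If $M$ is a module for an algebraic Lie algebra $\mathfrak k$, regarded as an abelian ideal, then for generic $\xi\in M^*$,
$$\operatorname{ind}(\mathfrak k\ltimes M)=\dim M-\dim\mathfrak k+\dim\mathfrak k_\xi+\operatorname{ind}\mathfrak k_\xi.$$

**The bound can be strict.** Let $\mathfrak q=(\mathfrak{gl}_4\oplus\mathfrak{gl}_1^4)\ltimes\operatorname{Mat}_4$, in block upper triangular form in $\mathfrak{gl}_8\subset\mathfrak{so}_{16}$. Raïs's formula gives index $4$. The graph has two mirror components, each with $8$ vertices and $12$ arcs. So $\mu(\mathfrak q)=6$.

**The unrestricted problem contains bipartite rigidity.** Let $H$ be a bipartite graph on $A\sqcup B$, with $m$ vertices and $e$ edges. Fix $1\le a<|A|$ and $1\le b<|B|$. Let $X$ and $Y$ be generic matrices of sizes $a\times|A|$ and $|B|\times b$. The *stress space* of $H$ in the sense of [KNN] is
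$$\Sigma=\{W\in\mathbb C^{A\times B}\text{ supported on }H:\ XW=0,\ WY=0\}.$$

Let $\mathfrak h\subset\mathfrak{gl}_m$ consist of the diagonal matrices plus the $A\times B$ matrices supported on $H$. Put
$$\mathfrak q=(\mathfrak h\oplus\mathfrak{gl}_a\oplus\mathfrak{gl}_{m-b})\ltimes\operatorname{Hom}(\mathbb C^a\oplus\mathbb C^{m-b},\mathbb C^m).$$
This algebra contains a Cartan subalgebra of $\mathfrak{gl}_{2m+a-b}$, and hence of the corresponding even orthogonal algebra.

**Proposition 5.** $\operatorname{ind}\mathfrak q=a(m-a)+b(m-b)-m-e+2+2\dim\Sigma$.

*Proof.* A generic $\xi$ is a pair of surjections from $\mathbb C^m$. Its stabiliser is isomorphic to the subalgebra of $\mathfrak h$ preserving both kernels. Write these kernels as $\ker(X\ X')$ and $\operatorname{im}\binom{Y'}{Y}$, with all four blocks generic.

The two diagonal blocks of a stabilising element preserve $\ker X$ and $\operatorname{im}Y$, respectively. So both blocks are scalar. After subtracting a scalar matrix, the element has the form $\begin{pmatrix}0&W\\0&\gamma\end{pmatrix}$.

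The conditions become $XW=-\gamma X'$ and $WY=\gamma Y'$. They imply $\gamma(XY'+X'Y)=0$, so $\gamma=0$. Thus the stabiliser is the abelian algebra $\mathbb C\oplus\Sigma$. Raïs's formula gives the result. ∎

An exact formula for all $\mathfrak q\supset\mathfrak t$ would therefore also give the rank function of every generic bipartite rigidity matroid. See [T] for a recent algorithm for these matroids when $a$ and $b$ are fixed. We do not obtain a formula in that generality.

## References

[B] M. Bouhani, *Indice des sous-algèbres biparaboliques d'une algèbre de Lie simple classique*, arXiv:1912.02876.

[C1] V. Coll, *A combinatorial index formula for type A Lie poset algebras of arbitrary height*, arXiv:2612.02891.

[C2] V. Coll, *A combinatorial index formula for type C Lie poset algebras of arbitrary height*, arXiv:2612.06536.

[CMR1] V. Coll, N. Mayers, N. Russoniello, *The index of nilpotent Lie poset algebras*, Linear Algebra Appl. 605 (2020), 118–129.

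[CMR2] V. Coll, N. Mayers, N. Russoniello, *The index and spectrum of Lie poset algebras of types B, C, and D*, Electron. J. Combin. 28 (2021), P3.47.

[DK] V. Dergachev, A. Kirillov, *Index of Lie algebras of seaweed type*, J. Lie Theory 10 (2000), 331–343.

[J1] A. Joseph, *A preparation theorem for the prime spectrum of a semisimple Lie algebra*, J. Algebra 48 (1977).

[J2] A. Joseph, *On semi-invariants and index for biparabolic (seaweed) algebras, I*, J. Algebra 305 (2006).

[KNN] G. Kalai, E. Nevo, I. Novik, *Bipartite rigidity*, Trans. Amer. Math. Soc. 368 (2016).

[MR] N. Mayers, N. Russoniello, *Contact Lie poset algebras of types B, C, and D*, arXiv:2403.00958.

[P] D. Panyushev, *An extension of Raïs' theorem and seaweed subalgebras of simple Lie algebras*, Ann. Inst. Fourier 55 (2005).

[PY1] D. Panyushev, O. Yakimova, *On seaweed subalgebras and meander graphs in type C*, Pacific J. Math. 285 (2016), 485–499.

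[PY2] D. Panyushev, O. Yakimova, *On seaweed subalgebras and meander graphs in type D*, J. Pure Appl. Algebra 222 (2018), 3414–3431.

[R] M. Raïs, *L'indice des produits semi-directs $E\times_\rho\mathfrak g$*, C. R. Acad. Sci. Paris 287 (1978).

[T] M. Tyomkyn, *Linear matroid products: a synthetic approach*, arXiv:2609.16747.

[TY] P. Tauvel, R. Yu, *Sur l'indice de certaines algèbres de Lie*, Ann. Inst. Fourier 54 (2004).

[Y] O. Yakimova, *A combinatorial approach to the index of seaweed subalgebras of Kac–Moody algebras*, arXiv:2504.01791.
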